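\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,mathrsfs,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem*{rem}{Remark}
\newtheorem{snthm}{Theorem}
\newtheorem{snprop}{Proposition}
\newtheorem{sncor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\es}{e^{\sharp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Metastability of Noncommutative Solitons]{Metastability of Noncommutative Solitons: The Golden Rule and the Exponential Lifetime}
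\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nonlinear Klein--Gordon equation whose linear part is the discrete Laguerre operator. It governs rotationally symmetric scalar fields on the noncommutative plane. Chen, Fr\"ohlich, and Walcher predicted that, for large noncommutativity $\theta$, a large localized oscillation of this field radiates its energy at a rate which is exponentially small in $\theta$. We prove this for an open set of data, under explicit nonresonance conditions. The Fermi golden rule holds throughout an energy loss of order one, and we find the exponent and the prefactor of the lifetime. For the double well the conditions hold up to about $91\%$ of the barrier energy. For data near the unstable soliton at the top of the barrier we prove a stretched exponential lower bound. The main tool is a Banach algebra built from the generating function of the Laguerre polynomials.
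\end{abstract}

\maketitle

\section{Introduction and Background}

A real scalar field on a plane whose coordinates satisfy $[X,Y]=i\theta$ is an operator on the Hilbert space of a harmonic oscillator. If the field is rotationally symmetric this operator is diagonal. In units where the mass is one, its eigenvalues $u(t,x)$, $x\in\Z_+$, solve
\begin{align}\label{KG}
\ddot u+\eps L_0u+V'(u)=0,\qquad L_0v(x)=-(x+1)v(x+1)+(2x+1)v(x)-xv(x-1),
\end{align}
where $\eps$ is a constant multiple of $\theta^{-1}$. For small $\eps$ there are localized static solutions, the noncommutative solitons \cite{GMS,DJN}.

Chen, Fr\"ohlich, and Walcher \cite{CFW} asked how an unstable soliton decays. In their simulations the site $x=0$ falls into a large nonlinear oscillation and then loses energy very slowly. On a lattice with bounded coupling such an oscillation can last forever as a breather \cite{MA}. Here the spectrum of $L_0$ is $[0,\infty)$, so some harmonic always resonates with the continuum. They estimated the resulting loss by a version of the golden rule, found it to be exponentially small in $\theta$, and left a rigorous treatment open.

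Krueger and Soffer \cite{KS1,KS2,KS3} began the analysis of this model. Using generating functions, they proved local decay for $L_0$ and its boundary perturbations, and they constructed and linearized the solitons of the corresponding Schr\"odinger equation. In \cite{KS1,KS3} they single out the metastability conjectured in \cite{CFW} as the problem that remains. Further dispersive estimates are due to Durhuus and Gayral \cite{DG}, Kostenko and Teschl \cite{KT}, and Koornwinder, Kostenko, and Teschl \cite{KKT}. We know of no earlier rigorous result on the lifetime.

In this paper we prove the golden rule for \eqref{KG}. Suppose that the site $x=0$ oscillates with frequency $\omega$, and let $k\omega$ be its first harmonic above the mass. Under explicit conditions its energy decreases at a rate asymptotic to an explicit multiple of $\eps^{-1}\exp[-(k^2\omega^2-1)/\eps]$. This law holds while an amount of energy of order one is radiated, and it determines the lifetime up to a factor $1+o(1)$.

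Radiation damping of small oscillations was proved by Soffer and Weinstein \cite{SW}, see also \cite{BC}. There the rate is a power of the amplitude. For weakly coupled oscillators Bambusi proved stability of breathers for times $\exp(\eps^{-a})$ \cite{B96} and, in some chains, asymptotic stability \cite{B13}. Eckmann and Wayne \cite{EW} followed the drift along a family of breathers in a finite chain with friction. Exponentially small radiation from small Klein--Gordon breathers was predicted by Segur and Kruskal \cite{SK}, and the associated splitting was established in \cite{GGSZ}. In our problem the amplitude is large, the rate is beyond all orders in $\eps$, and the accumulated radiation is not small in the energy norm.

The proof has two parts. We first construct a family of periodic approximate solutions, the quasi-breathers, and compute their exponentially small error. Here we take from \cite{KS1} the idea of working with generating functions. The new observation is that superpositions of geometric sequences form a Banach algebra in which the nonlinearity improves the weight. We then control the radiation for the whole lifetime. Its nonlinearity is quadratic and its decay is two dimensional. We use the absence of quadratic resonances, as in Shatah's normal form \cite{Sh}, in a space-time form close to that of Schottdorf \cite{Sch}. The Strichartz estimates are transferred from $\R^2$, and the large radiation is small in the Strichartz norm because it is radial, compare \cite{GW}.

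We do not follow the solution through resonances, or through energies at which it has an internal mode. For the potential of \cite{CFW} this leaves out the top $9\%$ of the barrier. There we prove only a lower bound on the lifetime, by classical averaging.

Section 3 states the results. Section 4 collects facts about $L_0$, Section 5 constructs the quasi-breathers, Section 6 contains the decay estimates, and Section 7 proves the golden rule. The appendix treats the unstable soliton.

\section{Notation}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $\mathscr H=\ell^2(\Z_+)$, $\chi_x$ for the standard basis, and $\jb{x}=1+|x|$. For a sequence $v$ we put $v^\circ=v-v(0)\chi_0$. For a function $y(t,x)$ we put $y_x=y(\cdot,x)$. The self-adjoint closure of $L_0$ has resolvent $R_z=(L_0-z)^{-1}$, and
\[
\Omega=(1+\eps L_0)^{1/2},\qquad \Box=\partial_t^2+\Omega^2 .
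\]

The potential $V$ is entire and real on $\R$, with $V(0)=V'(0)=0$ and $V''(0)=1$. We set $N(u)=V'(u)-u$ and $V_\eps(u)=V(u)+\eps u^2/2$. Equation \eqref{KG} is locally well posed in the norm $\|\Omega u\|+\|\dot u\|$, its solutions continue as long as $\|u\|_{\ell^\infty}$ stays bounded, and it conserves
\[
\cH(u,\dot u)=\tfrac12\|\dot u\|^2+\tfrac\eps2(u,L_0u)+\sum_xV(u(x)).
\]
The \emph{energy of the oscillator} is $E(t)=\frac12\dot u_0(t)^2+V_\eps(u_0(t))$.

Constants in $\lesssim$ and $O(\cdot)$ depend on $V$ and on the family of orbits introduced below, but never on $\eps$ or on the length of a time interval. A quantity is \emph{negligible} if it is $O(e^{-c/\eps})$ for some such constant $c>0$. We always assume that $\eps$ is small.

\section{Results}

Let $J=[E_-,E_+]$, and let $U_E(\omega_0(E)t)$, $E\in J$, be a continuous family of nonconstant periodic solutions of $\ddot U+V'(U)=0$ with energy $E$. Here
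\[
U_E(\varphi)=\sum_{j\in\Z}U_j(E)e^{ij\varphi}
\]
has minimal period $2\pi$ and is maximal at $\varphi=0$, so it is even. The family persists when $V$ is replaced by $V_\eps$. We write $\omega_\eps(E)$ for the frequency of the perturbed orbit of energy $E$.

\begin{defn}
The family is \emph{admissible} if the following hold on $J$, where $k$ is the least integer with $k\omega_0>1$.
\begin{enumerate}
\item[(A1)] $2/\omega_0$ is not an integer.
\item[(A2)] $V'''(0)\,U_0>-1$.
\item[(A3)] $U_k\neq0$.
\end{enumerate}
If $V$ is even and $U_E(\varphi+\pi)=-U_E(\varphi)$, we take for $k$ the least odd integer with $k\omega_0>1$, and in (A1) we require only that $1/\omega_0$ is not an odd integer.
\end{defn}

Condition (A1) excludes direct and parametric resonance with the threshold. Condition (A2) says that the averaged linearization on the sites $x\ge1$ has no eigenvalue or threshold resonance, see Lemma \ref{res}. Condition (A3) is the golden rule condition. The integer $k$ is constant on $J$.

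\begin{defn}
For an admissible family let $\Lambda_\eps(E)=k^2\omega_\eps(E)^2-1$ and
\begin{align}
\Gamma_\eps(E)=\frac{2\pi}{\eps}\,k\,\omega_0(E)\,\Lambda_0(E)^2\,U_k(E)^2\,e^{-\Lambda_\eps(E)/\eps}.
\end{align}
\end{defn}

\begin{snthm}\label{thm1}
For every admissible family there are $c_*,\eps_0>0$ with the following property. Let $0<\eps<\eps_0$ and $\eps\le\eta\le c_*\eps^{1/2}$. Suppose that $(u_0(0),\dot u_0(0))$ lies on the perturbed orbit of energy $E(0)\in J$, and that
\begin{align}\label{data}
\|\Omega u^\circ(0)\|+\|\dot u^\circ(0)\|\le\eta .
\end{align}
Then the solution of \eqref{KG} exists up to a finite first time $T_-$ at which $E(T_-)=E_-$. For $0\le t\le T_-$ one has $\|u^\circ(t)\|_{\ell^\infty}\lesssim\eta$ and
\begin{align}\label{law}
E(t)=E(0)-\int_0^t(1+r(s))\,\Gamma_\eps(E(s))\dd s+O(\Delta),\qquad |r(s)|\lesssim\eps,
\end{align}
with $\Delta=\eta$. If the data are also localized, in the sense that
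\begin{align}\label{localized}
\|\jb{x}^{1/2}u^\circ(0)\|+\|\jb{x}^{1/2}\dot u^\circ(0)\|\le\eta,
\end{align}
then \eqref{law} holds with $\Delta=\eta^2\eps^{-1/2}$.
\end{snthm}

\begin{snthm}\label{thm2}
In the setting of Theorem \ref{thm1}, fix $d>0$, let $E_-\le E_1\le E(0)-d$, and let $T(E_1)$ be the first time at which $E(t)=E_1$. Then, with constants depending also on $d$,
\begin{align}
T(E_1)=e^{O(\Delta/\eps)}\int_{E_1}^{E(0)}\frac{\mathrm dE}{\Gamma_\eps(E)} .
\end{align}
In particular $\eps\log T(E_1)=\max_{[E_1,E(0)]}\Lambda_0+O(\eps^{1/2})$. If \eqref{data} and \eqref{localized} hold with $\eta=O(\eps)$, the factor in front of the integral is $1+O(\eps^{1/2})$.
\end{snthm}

The model of \cite{CFW} has the potential $4\Phi^2(\Phi-2)^2$. After a change of the unit of time it becomes \eqref{KG} with
\begin{align}\label{dw}
V(u)=\tfrac18u^2(2-u)^2,\qquad \eps=(16\theta)^{-1}.
\end{align}
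The barrier is at $u=1$ and has height $1/8$. The frequency $\omega_0(E)$ in the well around $0$ decreases from $1$ to $0$. Define $E_*$ by $\omega_0(E_*)=2/3$. Numerically $8E_*\approx0.91$.

\begin{sncor}\label{cor}
For the potential \eqref{dw} every compact interval $J\subset(0,E_*)$ is admissible, with $k=2$. Fix $0<E_1<E(0)<E_*$, start the site $x=0$ in the well around $0$, and let all other sites start at rest at $0$. Then
\begin{align}
T(E_1)=\big(1+O(\eps^{1/2})\big)\,\frac{\eps^2\,e^{\Lambda_\eps/\eps}}{4\pi\,\omega_0\,\Lambda_0^2\,U_2^2\,|\Lambda_0'|}\bigg|_{E=E_1}.
\end{align}
Thus $\log T(E_1)=16\,(4\omega_0(E_1)^2-1)\,\theta-2\log\theta+O(1)$ as $\theta\to\infty$.
\end{sncor}

\begin{rem}
For $V=u^2/2+u^4/4$ every compact interval of positive energies is admissible, with $k=1$. For $V=u^2/2-u^4/4$ so is every compact interval in $(0,1/4)$ on which $\omega_0\ne1/3,1/5,\dots$. The orbits are the Jacobi functions $\mathrm{cn}$ and $\mathrm{sn}$, whose odd Fourier coefficients do not vanish.
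\end{rem}

The last result applies to a neighborhood of the unstable soliton. It includes the data $u=\chi_0$, $\dot u=0$ used in the simulations of \cite{CFW}.

\begin{snthm}\label{thm3}
For the potential \eqref{dw} there are $a,\eps_0>0$ with the following property. If $0<\eps<\eps_0$, $|E(0)-1/8|\le\eps^{1/2}$, and \eqref{data} holds with $\eta=\eps^{1/2}$, then $E(t)\ge1/8-\eps^{a}$ for $0\le t\le\exp(\eps^{-a/9})$.
\end{snthm}

\section{Spectral Properties of $L_0$}

Let $\cL_x(\lambda)=e^{-\lambda/2}\phi_\lambda(x)$, where $\phi_\lambda(x)$ is the Laguerre polynomial of degree $x$ in $\lambda$. The map $v\mapsto\tilde v=\sum_xv(x)\cL_x$ is unitary from $\mathscr H$ onto $L^2(\R_+)$ and turns $L_0$ into multiplication by $\lambda$ \cite{CFW,KS1}. It turns multiplication by $x$ into $-\partial_\lambda\lambda\partial_\lambda+\lambda/4-1/2$. We use the classical facts
\[
\cL_x(0)=1,\qquad|\cL_x|\le1,\qquad \cL_x'=-\tfrac12\cL_x-\textstyle\sum_{x'<x}\cL_{x'},
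\]
and the bound $|\lambda\cL_x|\le4x+2$, which follows from the recurrence.

For $s>-1/2$ let $e_s(x)=s^x(1+s)^{-x-1}$. The generating function of the Laguerre polynomials gives
\begin{align}\label{gen}
\tilde e_s(\lambda)=e^{-(s+1/2)\lambda},\qquad e_0=\chi_0,\qquad L_0e_s=-\partial_se_s .
\end{align}
The error of the quasi-breather will be a multiple of the vector
\[
\es=e_{s_*}-e_{s_*+\eps},\qquad s_*=-\tfrac12+\eps .
\]
Its transform is $e^{-\eps\lambda}(1-e^{-\eps\lambda})$. Moreover $\|\es\|^2\le\eps^{-1}$, $|\es(0)|\lesssim\eps$, and $|\es(x)|\lesssim e^{-\eps x}$.

The \emph{spectrum} of a tempered function $v(t,x)$ is the support of its Fourier--Laguerre transform in the variables $(\nu,\lambda)$. We regard it as a rotation invariant set of points $(\nu,\xi)\in\R\times\R^2$, with $|\xi|^2=\eps\lambda$. The symbol of $\Box$ is then $1+|\xi|^2-\nu^2$.

\begin{lem}\label{transfer}
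\begin{enumerate}
\item Let $\check\Phi$ be the convolution kernel of $\Phi(-\Delta_{\R^2})$. For $1\le p\le\infty$,
\[
|\Phi(\eps L_0)(x,x')|\le4\pi\eps^{-1}\|\check\Phi\|_{L^\infty},\qquad
\|\Phi(\eps L_0)v\|_{\ell^p}\lesssim\eps^{-1}\|\check\Phi\|_{L^p}\|v\|_{\ell^1}.
\]
\item If $v_1,v_2\in L^4_t\ell^4$, the spectrum of $v_1v_2$ lies in the closure of the sum of their spectra.
\end{enumerate}
\end{lem}

\begin{proof}
The Weyl operators $D(\zeta)=\exp(\zeta a^\dagger-\bar\zeta a)$, $\zeta\in\mathbb C$, satisfy $D(\zeta)D(\zeta')=e^{i\Im\zeta\bar\zeta'}D(\zeta+\zeta')$. The average of $D(\zeta)$ over the argument of $\zeta$ is diagonal, with entries $\cL_x(|\zeta|^2)$, see \cite{Fo}.

Conjugate this average by a second Weyl operator and take diagonal entries. This shows that the matrix $T_\rho(x,x')=|D(\sqrt\rho)_{xx'}|^2$ equals $J_0(2\sqrt{\rho L_0})$. It is doubly stochastic, and $\int_0^\infty T_\rho(x,x')\dd\rho=\cL_x(0)\cL_{x'}(0)=1$ by Hankel inversion. By Parseval's formula
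\[
\Phi(\eps L_0)(x,x')=\int_{\R^2}\check\Phi(\mathbf r)\,T_{\eps|\mathbf r|^2/4}(x,x')\dd\mathbf r .
\]
This gives (1) for $p=1$ and $p=\infty$, and the rest follows by interpolation.

Multiplying two averages gives Watson's formula \cite{Wa}: the product $\cL_x(|\zeta|^2)\cL_x(|\zeta'|^2)$ is the average of $\cos(\Im\zeta\bar\zeta')\cL_x(|\zeta+\zeta'|^2)$ over the argument of $\zeta'$. This proves (2) for rapidly decreasing functions and, by duality, when one factor is tempered and the other is rapidly decreasing. In general, multiply $v_1$ by rapidly decreasing functions which tend boundedly to $1$ and whose spectra shrink to the origin.
\end{proof}

For $z\notin[0,\infty)$ let $f_z=R_z(0,0)=e^{-z}E_1(-z)$, where $E_1$ is the exponential integral \cite{KS1}, and put
\[
\Psi_z(x)=R_z(x,0)/f_z,\qquad \mathcal G_z(x,x')=R_z(x,x')-\Psi_z(x)R_z(0,x'),\qquad G_z=\mathcal G_z(1,1).
\]
Thus $\mathcal G_z$ is the resolvent of $L_0$ with a Dirichlet condition at $x=0$, and $G_z=1-z-1/f_z$.

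\begin{lem}\label{res}
Uniformly in $z$,
\[
|\Psi_z(x)|\lesssim\jb x^2,\qquad|\mathcal G_z(x,x')|\lesssim\jb x^2\jb{x'},\qquad|(R_z\es)(x)|\lesssim\eps\jb x^2 .
\]
The function $G_z$ is continuous up to each side of the cut and vanishes at infinity. For $p$ in a compact subset of $(-1,\infty)$, $|1+pG_z|$ is bounded below.
\end{lem}

\begin{proof}
If $\Phi(0)=0$, then splitting the integral at $|\lambda-\Re z|=1$ gives
\[
\Big|\int_0^\infty\frac{\Phi(\lambda)}{\lambda-z}\dd\lambda\Big|\lesssim\|\Phi'\|_{L^\infty}+\|\Phi\|_{L^1}.
\]
Take for $\Phi$ the transform of $\es$ times $\cL_x$. Both norms are $O(\eps\jb x^2)$, since that transform is at most $\eps\lambda$ and $\|\jb\lambda^2\cL_x\|_{L^2}\lesssim\jb x^2$. This is the third bound. Taking $\Phi=\cL_x\cL_{x'}-\cL_0^2$ gives
\begin{align}\label{Rf}
R_z(x,x')=f_z+O(\jb{x+x'}).
\end{align}

The function $f_z$ diverges at $0$, satisfies $zf_z\to-1$ at infinity, and has imaginary part $\pm\pi e^{-\lambda}$ on the cut. It has no zeros. For bounded $z$ it is therefore bounded away from zero, and the first two bounds follow on inserting \eqref{Rf}, because the terms $f_z$ cancel in $\mathcal G_z$. For large $z$ we have $R_z(x,x')=O(\jb{x+x'})$. Then $zR_z\chi_0=L_0R_z\chi_0-\chi_0$ gives $zR_z(x,0)=O(\jb x^2)$, and the first two bounds follow again.

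The continuity of $G_z$, the value $G_0=1$, and the limit at infinity follow from $G_z=1-z-1/f_z$. Since $G_z$ is a diagonal resolvent entry of a nonnegative operator, $0<G_z\le1$ for $z\le0$, and $\Im G_z\ne0$ for nonreal $z$. On the cut $\Im G=\pm\pi e^{-\lambda}|f|^{-2}\neq0$. So $1+pG_z$ has no zeros, and compactness completes the proof.
\end{proof}

By the Laplace transform, the substitution $z=-(\partial_t^2+1)/\eps$ turns a bounded holomorphic function on $\mathbb C\setminus[0,\infty)$ into a causal convolution on $L^2(\R)$. Its norm is at most the supremum of the function. In this sense the retarded inverse of $\Box$ is $\eps^{-1}R_z$. We write $K$ for the convolution which corresponds to $G_z$.

\section{Construction of the Quasi-Breathers}

Admissibility is an open condition, so it holds on a compact interval $J'$ which contains $J$ in its interior. Define the even function
\[
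\Theta(\nu)=|\nu|\,e^{-2\mu}(1-e^{-\mu})^2\quad\text{if }\mu=\nu^2-1>0,\qquad\Theta(\nu)=0\quad\text{otherwise}.
\]

\begin{snprop}\label{profile}
For $\sE\in J'$ there are a real frequency $\omega(\sE)$ and real functions $Q(\sE,\varphi;x)$ and $h(\sE,\varphi)$, even and $2\pi$-periodic in $\varphi$, such that
\begin{align}\label{Qeq}
(\omega^2\partial_\varphi^2+\Omega^2)Q+N(Q)=h\,\es .
\end{align}
They have the following properties.
\begin{enumerate}
\item Together with three derivatives in $(\sE,\varphi)$, one has $Q(x)=O(\eps^{\min(x,2)}\jb x^{-8})$, $Q(0)=U_\sE+O(\eps)$, $\omega=\omega_0+O(\eps)$, and $h$ is negligible. The mean of $Q(1)$ is $\eps U_0+O(\eps^2)$.
\item $\omega=\omega_\eps(\sE)+O(\eps^2)$ and $\frac12(\omega\partial_\varphi Q(0))^2+V_\eps(Q(0))=\sE+O(\eps^2)$.
\item $h=2h_k\cos k\varphi+h'$, where $(|h'|+|\partial_\varphi h'|)/|h_k|$ is negligible, and
\begin{align}\label{gamma}
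\gamma(\sE):=2\pi\eps^{-1}\Theta(k\omega)h_k^2=(1+O(\eps))\,\Gamma_\eps(\sE).
\end{align}
\end{enumerate}
\end{snprop}

We work near a fixed energy $\sE^*\in J'$. Put $\mu_j=j^2\omega^2-1$ and $b=\Lambda_0(\sE^*)-c_0/4$. In the even case of the definition of admissibility only odd $j$ occur. We take $c_0>0$ small, and let $\omega$ range over a small complex disc around $\omega_0(\sE^*)$, so that $b\ge2c_0$ and
\begin{align}\label{mus}
\Re\mu_j\le-3c_0\ \ (|j|<k),\qquad|\mu_k-b-c_0/4|\le c_0/8,\qquad\Re\mu_j\ge b+c_0/2\ \ (|j|>k),
\end{align}
with $\Re\mu_j\gtrsim j^2$ for $|j|\ge k$.

\subsection{An algebra of geometric sequences}

Put $q=s/(1+s)$, so that $e_s(x)=(1-q)q^x$. Let $q_*$ correspond to $s_*$, and note that $|q_*|\le1-\eps$. On $[q_*,1)$ define
\[
\varrho_b(q)=\exp\Big(\frac b\eps\frac{|q|}{1+|q|}\Big)=e^{b|s|/\eps}\quad(q\le0),\qquad\varrho_b(q)=e^{c_0q/\eps}(1-q)^{-8}\quad(q\ge0),
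\]
and let $\varrho^+=\varrho_{b+c_0/2}$.

\begin{defn}
Let $\cA$ be the Banach space of sequences $F(x)=\int q^x\,\mathrm dF(q)$, where $\mathrm dF$ is a complex measure on $[q_*,1)$, with norm $\|F\|_\cA=\int\varrho_b\dd|F|$. Put $[F]=\int\eps^{-1}|q|\varrho^+\dd|F|$.
\end{defn}

The measure is determined by its moments, and $\chi_0$ is the point mass at $q=0$.

\begin{lem}\label{alg}
For $F_1,F_2,F\in\cA$,
\begin{gather*}
\|F_1F_2\|_\cA\le\int\varrho^+\dd|F_1F_2|\le\|F_1\|_\cA\|F_2\|_\cA,\qquad[F_1F_2]\lesssim\eps\|F_1\|_\cA\|F_2\|_\cA,\\
|F(x)|\lesssim\eps^{\min(x,2)}\jb x^{-8}\|F\|_\cA .
\end{gather*}
\end{lem}

\begin{proof}
The measure of a product is the multiplicative convolution of the measures. The product bounds therefore follow from
\begin{align}\label{submult}
\varrho^+(q_1q_2)\le\varrho_b(q_1)\varrho_b(q_2)\,e^{-c_0(|q_1|+|q_2|)/4\eps}.
\end{align}
If $q_1,q_2\ge0$, this follows from $q_1q_2\le\min(q_1,q_2)$. If $q_1=-r\le0\le q_2=p$, put $\sigma(r)=r/(1+r)$. Since $\sigma'\ge1/4$ on $[0,1]$ and $\sigma(rp)\le p$,
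\[
b\sigma(r)+c_0p-(b+\tfrac{c_0}2)\sigma(rp)\ge\tfrac b4r(1-p)+\tfrac{c_0}2p\ge\tfrac{c_0}4(r+p).
\]
If $q_1,q_2\le0$, use $\sigma(r)\ge r/2$, $q_1q_2\le(|q_1|+|q_2|)/2$, and
\begin{align}\label{logs}
-\log(1-r)\le2r\log(1/\eps),\qquad0\le r\le1-\eps .
\end{align}
This proves \eqref{submult}. Finally $|q|^x\jb x^8\lesssim|q|^{\min(x,2)}(1-|q|)^{-8}\lesssim\eps^{\min(x,2)}\varrho_b(q)$, where for $q<0$ we use \eqref{logs} again.
\end{proof}

We next invert $\eps L_0-\mu$ for $\mu=\mu_j$, up to a multiple of $\es$. The operators are defined on the $e_s$ and extended by integration. For $|j|<k$ put
\[
\ell_\mu=0,\qquad S_\mu e_s=\eps^{-1}\int_0^\infty e^{\mu r/\eps}e_{s+r}\dd r .
\]
For $|j|\ge k$ put
\[
\ell_\mu(e_s)=\frac{e^{-\mu(s-s_*)/\eps}}{1-e^{-\mu}},\qquad S^0_\mu e_s=-\eps^{-1}\int_0^{s-s_*}e^{-\mu r/\eps}e_{s-r}\dd r,\qquad S_\mu F=S_\mu^0\big(F-\ell_\mu(F)\es\big).
\]

\begin{lem}\label{Slem}
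The operator $S_\mu$ is holomorphic in $\mu$ and satisfies
\begin{gather*}
(\eps L_0-\mu)S_\mu F=F-\ell_\mu(F)\es,\\
\|S_{\mu_j}F\|_\cA\lesssim\jb j^{-2}\|F\|_\cA,\qquad\|S_\mu F^\circ\|_\cA\lesssim[F],\qquad(S_\mu\chi_0)(0)=-\mu^{-1}(1+O(\eps)).
\end{gather*}
\end{lem}

\begin{proof}
By \eqref{gen} and an integration by parts, $(\eps L_0-\mu)S_\mu^0F=F-(1-e^{-\mu})\ell_\mu(F)e_{s_*}$. Since $\ell_\mu(\es)=1$, the identity follows for $|j|\ge k$. For $|j|<k$ it is immediate from \eqref{gen}.

For $r\ge0$ we have $\|e_{s+r}\|_\cA\le e^{2c_0r/\eps}\|e_s\|_\cA$ and $\|e_{s-r}\|_\cA\le2e^{br/\eps}\|e_s\|_\cA$. With \eqref{mus} these give $|\ell_\mu(e_s)|\,\|\es\|_\cA\lesssim\|e_s\|_\cA$, the first bound, and holomorphy.

It suffices to prove the second bound for $F(x)=q^x$, for which $F^\circ=(1+s)e_s-e_0$. If $|s|\ge\eps$ it follows from the first bound. If $|s|\le\eps$, integrate the identity $\partial_sS_\mu e_s=-\eps^{-1}(e_s+\mu S_\mu e_s)$, whose right side has norm $O(\eps^{-1})$. The last assertion follows by evaluating the identity of the lemma at $x=0$ for $F=\chi_0$.
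\end{proof}

\subsection{The fixed point and its error}

\begin{proof}[Proof of Proposition \ref{profile}]
Let $\mathcal W$ be the space of even periodic functions $Q=\sum_jQ_je^{ij\varphi}$ with norm $\sum_j\jb j^4\|Q_j\|_\cA$, and let $\mathcal W_0$ be its scalar analogue. Let $S$ act as $S_{\mu_j}$ on the $j$-th coefficient. By Lemma \ref{Slem}, a solution of $Q=-SN(Q)$ satisfies \eqref{Qeq} with $h_j=\ell_{\mu_j}(N(Q)_j)$.

Since $N$ is entire and vanishes to second order, $N(Q)$ is a product of two elements of the algebra. By Lemmas \ref{alg} and \ref{Slem}, the holomorphic map $(Q,\omega)\mapsto S(N(Q)^\circ)$ is $O(\eps)$ on bounded sets, and by Cauchy's estimate so is its derivative. For $Y$ in a bounded subset of $\mathcal W_0$ the contraction principle therefore gives a holomorphic solution $Q[Y,\omega]$ of
\[
Q=-S(N(Y)\chi_0)-S(N(Q)^\circ),
\]
and $Q[Y,\omega](0)=-(\omega^2\partial_\varphi^2+1)^{-1}N(Y)+O(\eps)$. It remains to solve $Y=Q[Y,\omega](0)$. We also prescribe that $Y|_{\varphi=0}$ is the upper turning point of the perturbed orbit of energy $\sE$.

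These equations for $(Y,\omega)$ are a holomorphic $O(\eps)$ perturbation of the equations solved by $(U_\sE,\omega_0(\sE))$. The linearization of the latter is Fredholm of index zero. An element $(\xi,\varpi)$ of its kernel satisfies
\[
\omega_0^2\xi''+V''(U)\xi+2\omega_0\varpi U''=0,\qquad\xi(0)=\xi'(0)=0 .
\]
Hence $\xi=-(\varpi/\omega_0)\varphi U'$, which is periodic only if $\varpi=0$. The implicit function theorem now gives a solution which is holomorphic and bounded for $\sE$ in a complex disc independent of $\eps$. By local uniqueness it is real for real $\sE$, and the solutions obtained from different $\sE^*$ agree.

We turn to $h$. If $0<\Re\mu\le b+c_0/2$ and $\mu$ is bounded, then $|(1+s)e^{-\mu s/\eps}-1|\lesssim\eps^{-1}|q|\varrho^+(q)$. We apply this to $N(Q)_k$, which has $[N(Q)_k]\lesssim\eps$ and takes the value $\mu_kU_k+O(\eps)$ at $x=0$. The result is
\begin{align}\label{hk}
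h_k=\frac{e^{\mu_k}}{1-e^{-\mu_k}}\,e^{-\mu_k/2\eps}\,\big(\mu_kU_k+O(\eps)\big).
\end{align}
For $|j|>k$, \eqref{mus} gives $|\ell_{\mu_j}(F)|\lesssim e^{-(b+c_0/2)/2\eps}\int\varrho^+\dd|F|$. By Lemma \ref{alg},
\[
\sum_{|j|>k}\jb j^4|h_j|\lesssim e^{-(b+c_0/2)/2\eps}\lesssim e^{-c_0/16\eps}\,e^{-\Re\mu_k/2\eps}.
\]

The bounds in (1) follow from Lemma \ref{alg} and Cauchy's estimates. The mean of $Q(1)$ is found by averaging \eqref{Qeq} at $x=1$. At $x=0$, \eqref{Qeq} reads
\[
\omega^2Y''+V_\eps'(Y)=\eps Q(1)+h\,\es(0)=O(\eps^2).
\]
The nondegeneracy just proved then gives (2). In particular $\mu_k=\Lambda_\eps(\sE)+O(\eps^2)$, and (3) follows from \eqref{hk} and (A3).
\end{proof}

\section{Decay Estimates}

Each site represents an area of order $\eps^{-1}$ in the plane, and we normalize accordingly. For $p<\infty$ put
\begin{gather*}
\|F\|_p^p=\eps^{-1}\int\sum_x|F|^p\dd t,\qquad|v|_s=\eps^{-1/2}\|\Omega^sv\|,\\
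\|y\|_\loc=\sup_x\jb x^{-2}\|y_x\|_{L^2},\qquad\|F\|_\src=\eps^{-1}\sum_x\jb x^3\|F_x\|_{L^2},\qquad\|y\|_\sm=\sup_e\|(e,y)\|_{L^2},
\end{gather*}
where $e$ ranges over $\es$ and all the $\chi_x$. The supremum norm is $\|\cdot\|_\infty$.

Fix an even smooth function $\vartheta$, equal to $1$ near $0$ and supported in $[-\frac1{10},\frac1{10}]$. Put $\Pi=\vartheta(\Box)$ and $\varkappa(\tau)=(1-\vartheta(\tau))/\tau$. We will solve for the radiation in the norm
\[
\|v\|_X=\|v\|_4+\|(1-\Pi)v\|_2+\|(1-\Pi)v\|_4+\sup_t|v(t)|_0 ,
\]
which satisfies $\|v\|_\infty\le\eps^{1/2}\|v\|_X$. By $\Box^{-1}F$ we mean the solution of $\Box v=F$ which tends to $0$ in $\mathscr H$ as $t\to-\infty$. It is unique. If $F$ vanishes for $t<t_0$, then so does $\Box^{-1}F$.

\subsection{Linear estimates}

\begin{lem}\label{lin}
One has $\|\Box^{-1}F\|_X+\|\Box^{-1}F\|_\sm\lesssim M$ in each of the following cases.
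\begin{enumerate}
\item[(a)] $M=\|F\|_{4/3}$.
\item[(b)] $M=\|F\|_2$, and $|1+|\xi|^2-\nu^2|\ge1/2$ on the spectrum of $F$.
\item[(c)] $M=\|F\|_2$, and $F$ is supported in $-1\le t\le0$.
\end{enumerate}
Furthermore, if $F$ vanishes for $t<0$,
\begin{align}\label{srcest}
\|\Box^{-1}F\|_X\lesssim\|F\|_\src,\qquad\|(\es,\Box^{-1}F)\|_{L^2}\lesssim\eps\|F\|_\src .
\end{align}
\end{lem}

\begin{proof}
We follow the interpolation argument of \cite{St,KRS}. For $\varsigma>0$ consider the complex powers $((\partial_t+\varsigma)^2+\Omega^2)^{-\alpha}$. On $\Re\alpha=0$ their norm on $L^2$ is at most $e^{\pi|\Im\alpha|}$. Their Euclidean counterparts have the kernels
\[
c_\alpha e^{-\varsigma t}\sigma^{\alpha-3/2}J_{\alpha-3/2}(\sigma)\,\mathbf 1_{t>|\mathbf r|},\qquad\sigma=(t^2-|\mathbf r|^2)^{1/2}.
\]
On $\Re\alpha=2$ these are $O(e^{C|\Im\alpha|})$, so Lemma \ref{transfer} gives the same bound from $L^1$ to $L^\infty$. Stein interpolation at $\alpha=1$ and the limit $\varsigma\to0$ show that the retarded inverse of $\Box$ is bounded from $L^{4/3}$ to $L^4$. Subtract the advanced inverse, apply the Riesz projection in $t$, and use the $TT^*$ argument. This gives the first of the estimates
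\begin{align}\label{free}
\|e^{it\Omega}v\|_4\lesssim|v|_{1/2},\qquad\|e^{it\Omega}v\|_\sm\lesssim|v|_{1/2}.
\end{align}
The second follows from $|\tilde e|\le1$ and Plancherel's theorem, which gives
\begin{align}\label{planch}
\|(e,e^{it\Omega}v)\|_{L^2}^2=4\pi\eps^{-1}\int_0^\infty|\tilde e\,\tilde v|^2(1+\eps\lambda)^{1/2}\dd\lambda .
\end{align}

By Lemma \ref{transfer}, the group $e^{i\tau\Box}=e^{i\tau\partial_t^2}e^{i\tau\Omega^2}$ has norm $O(|\tau|^{-3/2})$ from $L^1$ to $L^\infty$. So it has norm $O(|\tau|^{-3/4})$ from $L^{4/3}$ to $L^4$. The Fourier transforms of $\varkappa$ and $\varkappa^2$ are bounded and rapidly decreasing. Hence $\varkappa(\Box)$ and $\varkappa(\Box)^2$ are bounded from $L^{4/3}$ to $L^4$. It follows that $\varkappa(\Box)$ maps both $L^{4/3}$ and $L^2$ to $L^2\cap L^4$. Since $(1-\Pi)\Box^{-1}F=\varkappa(\Box)F$ and $\|F\|_2\le\eps^{1/2}\|F\|_\src$, this bounds the two middle terms of the norm of $X$ in all cases.

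The remaining bounds in (a) and the first bound in \eqref{srcest} follow from \eqref{free} and its duals, by the Christ--Kiselev lemma \cite{CK}. The exponents in time are $4/3<2$ and $2<4$, and for \eqref{srcest} we treat each site separately. Case (c) follows from \eqref{free} and Minkowski's inequality. In case (b) we have $\Box^{-1}F=\varkappa(\Box)F$. The bound on $|\cdot|_0$, and the decay as $t\to-\infty$, follow from $\sup_\xi\int\varkappa(1+|\xi|^2-\nu^2)^2\dd\nu<\infty$. The bound on $\|\cdot\|_\sm$ follows from $\|e\|\le\eps^{-1/2}$. The second bound in \eqref{srcest} follows from Lemma \ref{res}.
\end{proof}

\subsection{The emitted wave}

The wave in the next lemma will carry energy of order one. Nevertheless all its norms which enter the nonlinear estimates are negligible.

\begin{lem}\label{wave}
Let $\sh$ be supported in $[0,T]$, with $\|\sh\|_{L^2}\le1$ and $\|\sh\|_{L^\infty}$ negligible. Put $w=-\Box^{-1}(\sh\es)$. Then $\|w\|_\loc\lesssim\|\sh\|_{L^2}$. Write $w=\Pi w+w^-+w^+$, where $w^\pm$ is the restriction of $(1-\Pi)w$ to $\pm t>0$. The following quantities are negligible:
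\[
\|w\|_\infty,\quad\|w\|_4,\quad\|\Pi w\|_4,\quad\|w^-\|_2+\|w^-\|_4,\quad\sum_x\jb x^3\|w^+_x\|_{L^4}.
\]
\end{lem}

\begin{proof}
The first bound is in Lemma \ref{res}. Note that $\|\sh\|_{L^p}$ is negligible for each $p>2$.

Write $\es=g(\eps L_0)e_{s'}$, where $g(\mu)=e^{-\mu/2}-e^{-3\mu/2}$ and $s'=(\eps-1)/2$. Then $\|e_{s'}\|_{\ell^1}=\eps^{-1}$. Let $\mathsf w$ be the retarded solution of the Klein--Gordon equation on $\R^2$ with source $\sh(t)\check g(\mathbf r)$. Lemma \ref{transfer} gives $\|w(t)\|_{\ell^p}\lesssim\eps^{-2}\|\mathsf w(t)\|_{L^p}$. The Euclidean decay rate $\jb t^{-1}$ gives $\|\mathsf w\|_{L^\infty}\lesssim\|\sh\|_{L^3}$, so $\|w\|_\infty$ is negligible. The same follows for $\|w\|_4$ by interpolation, once we show that
\begin{align}\label{radial}
\|\mathsf w\|_{L^p(\R^3)}\lesssim\|\sh\|_{L^2},\qquad p=7/2 .
\end{align}

By the Christ--Kiselev lemma it suffices to prove \eqref{radial} for
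\[
\int_1^\infty e^{it\nu}J_0(r\xi)\,g(\xi^2)\,\hat\sh(\nu)\dd\nu,\qquad\xi=(\nu^2-1)^{1/2},\quad r=|\mathbf r| .
\]
For $r\le1$ use the Hausdorff--Young inequality in $t$. For $r\ge1$ write
\[
J_0(r\xi)=(r\xi)^{-1/2}\sum_\pm c_\pm e^{\pm ir\xi}+O((r\xi)^{-3/2}).
\]
Since $g(\xi^2)$ vanishes quadratically at $0$, the remainder contributes $O(r^{-3/2}\|\sh\|_{L^2})$ in $L^p_t$, which is acceptable. The main terms have the form $r^{-1/2}A(t,r)$, where $A$ is a one dimensional Klein--Gordon wave whose data have $H^1$ norm $O(\|\sh\|_{L^2})$. Strichartz's estimate \cite{St} and Plancherel's theorem give
\[
\|A\|_{L^6(\R^2)}+\sup_r\|A(\cdot,r)\|_{L^2}\lesssim\|\sh\|_{L^2}.
\]
By H\"older's inequality the shell $R\le r\le2R$ contributes $O(R^{5/(2p)-3/4}\|\sh\|_{L^2})$ to \eqref{radial}. The exponent is negative, so we may sum over dyadic $R$.

Finally $(1-\Pi)w$ is the convolution in time of $\sh$ with a function $\mathsf k(t)$ whose Fourier transform is $-\varkappa(\Omega^2-\nu^2)\es$. Multiplication by $x$ is a differential operator in $\lambda$, and the transform of $\es$ decays like $e^{-\eps\lambda}$. Hence $\|\jb x^5\partial_\nu^i\hat{\mathsf k}(\nu)\|\lesssim\eps^{-C}\jb\nu^{-2}$ for $i\le2$, and so $\|\jb x^5\mathsf k(t)\|\lesssim\eps^{-C}\jb t^{-2}$. This gives the bound for $w^+$, and also $\|w^-(t)\|\lesssim\eps^{-C}\jb t^{-1}\|\sh\|_{L^\infty}$. The remaining assertions follow.
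\end{proof}

\subsection{Nonlinear estimates for the radiation}

Fix a smooth function $\zeta(t)$ which vanishes for $t\le-1$ and equals $1$ for $t\ge0$.

\begin{snprop}\label{far}
Let $\sh$ and $w$ be as in Lemma \ref{wave}, and let $F$ be supported in $0\le t\le T$. Let $y$ be a finite energy solution on $[0,T]$ of
\begin{align}\label{yeq}
\Box y+N(y)=-\sh\es+F .
\end{align}
Suppose that $|y(0)|_1+|\dot y(0)|_0+\|F\|_\src\le\beta'$, where $\beta'\ge\eps^{1/2}$ is smaller than a fixed constant. Let $v^0$ be $\zeta$ times the free wave with the data of $y$, and extend $y$ to $t<0$ by $v^0$. Then for $t\le T$ one has $|y|\lesssim\eps^{1/2}\beta'$ and
\begin{align}\label{decomp}
y=w+v^0+v^1+\Box^{-1}(F+F') .
\end{align}
Here $v^1$ vanishes for $t\le-1$ and $\|v^1\|_\sm\lesssim\beta'^2$, while $F'$ vanishes for $t<0$ and $\|F'\|_\src$ is negligible.
\end{snprop}

\begin{proof}
Put $F^0=\mathbf 1_{[-1,0]}N(v^0)$. By Lemma \ref{lin}(c), $\|v^0\|_X\lesssim\beta'$, and $\|F^0\|_2\lesssim\beta'^2$. We solve
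\[
v=v^0+\Box^{-1}\big(F+F^0-N(w+v)\big)
\]
on all of $\R$, in the set of $v$ which vanish for $t\le-1$ and satisfy $\|v\|_X\le C\beta'$. Put
\[
Y=w+v,\qquad Y^n=\Pi Y,\qquad Y^r=w^-+(1-\Pi)v,
\]
so that $Y=Y^n+Y^r+w^+$. Write $N(Y)=a_2Y^2+N_3(Y)$, where $N_3$ vanishes to third order. Then
\begin{align}\label{three}
N(Y)=a_2(Y^n)^2+\big[a_2Y^r(2Y^n+Y^r)+N_3(Y)\big]+a_2w^+(2Y-w^+).
\end{align}
By Lemma \ref{wave}, the norms $\|Y\|_4$, $\|Y^n\|_4$, $\|Y^r\|_2$ and $\|Y^r\|_4$ are $O(\beta')$, and $\|Y\|_\infty\lesssim\eps^{1/2}\beta'$.

The first term of \eqref{three} is $O(\beta'^2)$ in $L^2$. On the spectrum of $Y^n$ one has $0.9\le\nu^2-|\xi|^2\le1.1$. By the reverse triangle inequality in Minkowski space, a sum of two such points satisfies either $\nu^2-|\xi|^2\ge3.6$ or $\nu^2-|\xi|^2\le(\sqrt{1.1}-\sqrt{0.9})^2$. By Lemma \ref{transfer}(2), this term falls under Lemma \ref{lin}(b). The bracket is $O(\beta'^2)$ in $L^{4/3}$ and falls under Lemma \ref{lin}(a). The last term, which we call $-F'$, is negligible in $\|\cdot\|_\src$ by H\"older's inequality in $t$.

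The same estimates hold for differences, with a small factor. The map is therefore a contraction. Uniqueness for Duhamel's equation in $\mathscr H$ shows first that $v=v^0$ for $t\le0$, and then that $w+v=y$ on $[0,T]$. Finally take $v^1=\Box^{-1}(F^0-N(Y)-F')$.
\end{proof}

\subsection{The potential at the first site}

The quasi-breather creates a potential of size $\eps$ at $x=1$. This is not a small perturbation of $\eps L_0$, and it is here that (A2) and the full strength of (A1) are used. Put $W(\sE,\varphi)=\eps^{-1}V'''(0)Q(1)$.

\begin{lem}\label{volterra}
Let $\sE(t)\in J'$ and $\varphi(t)$ satisfy $|\dot\sE|+|\dot\varphi-\omega(\sE)|\lesssim\eps^{5/4}$ on $[0,T]$. Then for every $f\in L^2(0,T)$,
\[
\|f\|_{L^2(0,T)}\lesssim\|f+K(Wf)\|_{L^2(0,T)} .
\]
\end{lem}

\begin{proof}
If $V$ is even then $W=0$, so we may assume (A1) in its general form. Write $W=\overline W+\widetilde W$, where $\overline W(\sE)$ is the mean over $\varphi$. By Proposition \ref{profile} and (A2), $\overline W$ stays in a compact subset of $(-1,\infty)$.

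Given $d>0$, approximate $G_{\lambda\pm i0}$ within $d$ by smooth compactly supported functions of $\lambda\in\R$. Then $K=K_++K_-+O(d)$ in operator norm. The symbol of $K_\pm$ is supported in $|\nu\mp1|\le C_d\eps$, and its kernel has first absolute moment at most $C_d/\eps$. We draw two conclusions, in which $o(1)$ refers to $\eps\to0$ and is uniform in $T$.

First, $\|[K,a]\|=o(1)$ whenever $a(t)$ is bounded and $|\dot a|\lesssim\eps^{5/4}$.

Second, $\|K\widetilde W\mathbf 1_{[0,T]}K\|=o(1)$. To see this, let $f_1$ and $f_2$ each have frequencies within $C_d\eps$ of $1$ or of $-1$. For a suitable $\sigma\in\{0,\pm2\}$, Bernstein's inequality gives
\[
\|(\partial_t-i\sigma)(f_1f_2)\|_{L^1}+\|f_1f_2\|_{L^\infty}\lesssim C_d\eps\|f_1\|_{L^2}\|f_2\|_{L^2}.
\]
By (A1) the equation $(\omega\partial_\varphi+i\sigma)B=\widetilde W$ has a periodic solution which is bounded in $C^1$. Along the path, $\widetilde W=\dot B+i\sigma B+O(\eps)$. An integration by parts gives $|\int_0^T\widetilde Wf_1f_2\dd t|\lesssim C_d\eps\|f_1\|_{L^2}\|f_2\|_{L^2}$, which proves the claim.

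Now let $f^0=f+K(Wf)$, and take all norms in $L^2(0,T)$. Since $K\widetilde Wf=K\widetilde Wf^0-K\widetilde WK(Wf)$, the function $f^1=f+K(\overline Wf)$ satisfies $\|f^1\|\lesssim\|f^0\|+o(1)\|f\|$. By Lemma \ref{res}, for each constant $p$ in the range of $\overline W$ the operator $1+pK$ has a causal inverse, with a uniform bound. Take a finite smooth partition of unity $\{a_i\}$ on this range, with $a_i$ supported within $d'$ of a point $p_i$. The function $f_i=a_i(\overline W)f$ satisfies
\[
(1+p_iK)f_i=a_if^1+K\big((p_i-\overline W)f_i\big)+[K,a_i]\overline Wf .
\]
For a small fixed $d'$ this gives $\|f_i\|\lesssim\|f^1\|+o(1)\|f\|$. Summing over $i$ completes the proof.
\end{proof}

\section{The Golden Rule and the Lifetime}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $\beta=\eta\eps^{-1/2}$, so that $\eps^{1/2}\le\beta\le c_*$.

\medskip\noindent\underline{Modulation:}
Let $P=\omega\partial_\varphi Q$. By Proposition \ref{profile}, the map $(\sE,\varphi)\mapsto(Q(0),P(0))$ is $C^2$-close to a fixed diffeomorphism onto an annulus. As long as $(u_0,\dot u_0)$ lies in its image, define $\sE(t)$ and $\varphi(t)$ by $(u_0,\dot u_0)=(Q(0),P(0))$. Then $E(t)=\sE(t)+O(\eps^2)$. Put
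\[
y=u-Q(\sE,\varphi),\qquad m=(\dot\sE,\ \dot\varphi-\omega(\sE)),\qquad\nabla=(\partial_\sE,\partial_\varphi).
\]
Thus $y_0=0$. Comparing \eqref{KG} and \eqref{Qeq} at $x=0$, we find $m\cdot\nabla Q(0)=0$ and $m\cdot\nabla P(0)=\eps y_1-h\es(0)$. So $m$ equals $\eps y_1-h\es(0)$ times a vector function of $(\sE,\varphi)$ which is bounded in $C^1$. On an interval $[0,T]$ the function $y$ solves \eqref{yeq}, with $\sh=\mathbf 1_{[0,T]}h(\sE,\varphi)$ and
\[
F=N(Q)+N(y)-N(Q+y)-m\cdot\nabla P-\partial_t(m\cdot\nabla Q).
\]
Its data satisfy $|y(0)|_1+|\dot y(0)|_0\lesssim\beta$.

\medskip\noindent\underline{Bootstrap:}
Let $B$ be a large constant. Suppose that on $[0,T]$ we have $E\ge E_-$, $\sE\in J'$, and
\begin{align}\label{boot}
\int_0^T\gamma(\sE)\dd t\le E_+-E_-+1,\qquad|y|\le\eps^{1/4},\qquad\|y\|_\loc\le B\beta .
\end{align}
This is true for small $T$. All norms below are taken over $[0,T]$. We will choose $c_*$ small in terms of $B$, and then $\eps_0$ small, so that the implied constants do not depend on $B$.

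By \eqref{gamma} we have $h_k^2\lesssim\eps\gamma$. Since $\dot h=\omega\partial_\varphi h+m\cdot\nabla h$, it follows that
\begin{align}\label{hm}
\|h\|_{L^2}+\|\dot h\|_{L^2}\lesssim\eps^{1/2},\qquad\|m\|_{L^2}\lesssim\eps,\qquad|m|\lesssim\eps^{5/4}.
\end{align}
At the origin $F_0=-\eps y_1+h\es(0)$. Elsewhere $F^\circ=-\eps Wy_1\chi_1+F''$, where
\[
|F''_x|\lesssim\jb x^{-8}\big[\eps^{5/4}|y_x|+\eps^2(|y_1|+|\dot y_1|+|h|+|\dot h|)\big].
\]
For $p=2,\infty$ and every $T>0$ one has the elementary inequality
\begin{align}\label{landau}
\|\dot f\|_{L^p}\lesssim\|f\|_{L^p}+\|\ddot f\|_{L^p}+|\dot f(0)| .
\end{align}
We apply it to $y_x$ and express $\ddot y_x$ through \eqref{yeq}, beginning with $x=1$ in order to absorb the term $\eps^2\dot y_1$. This gives
\begin{align}\label{Fbound}
\|\dot y_x\|_{L^2}\lesssim\jb x^3B\beta,\qquad\|F\|_\src\lesssim B\beta,\qquad\|F''\|_\src\lesssim\eps^{1/4}B\beta .
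\end{align}
Proposition \ref{far} now applies with $\beta'=CB\beta$. It gives $|y|\lesssim B\eta$, which improves the second bound in \eqref{boot}.

Put $y^\flat=w+v^0+v^1$ in \eqref{decomp}. By \eqref{free}, \eqref{hm} and Lemma \ref{wave}, $\|y^\flat\|_\loc\lesssim\beta+B^2\beta^2\lesssim\beta$ on the whole line. Subtracting $\Psi(x)$ times the equation \eqref{decomp} at the origin from the same equation at $x$, we obtain
\begin{align}\label{dirichlet}
y_x=y^\flat_x+\Psi(x)(y_0-y_0^\flat)+\eps^{-1}\sum_{x'\ge1}\mathcal G(x,x')(F+F')_{x'},\qquad t\le T .
\end{align}
Here $\Psi$ and $\mathcal G$ act as causal convolutions. The extended function $y_0$ vanishes on $[0,T]$ and has norm $O(\beta)$ in $L^2(-\infty,0)$. For $x=1$, Lemma \ref{res} and \eqref{Fbound} give
\[
\|y_1+K(Wy_1)\|_{L^2}\lesssim\beta .
\]
So $\|y_1\|_{L^2}\lesssim\beta$ by Lemma \ref{volterra}. Then $\|F\|_\src\lesssim\beta$, and \eqref{dirichlet} gives $\|y\|_\loc\lesssim\beta$. We fix $B$ to be twice the constant in this estimate. This improves the third bound in \eqref{boot}.

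\medskip\noindent\underline{Energy balance:}
We now know that $|y|\lesssim\eta$, and \eqref{landau} gives $|\dot y_x|\lesssim\jb x\eta$. We also have $u^\circ=y+Q^\circ$, where $Q^\circ$ and its time derivative are $O(\eps\jb x^{-8})$. Hence
\[
\cH(u,\dot u)=E-\eps u_0u_1+\cH(u^\circ,\dot u^\circ)=E+\cH(y,\dot y)+O(\eps\eta).
\]
The left side is conserved. By \eqref{yeq}, the time derivative of $\cH(y,\dot y)$ is $(\dot y,F-h\es)$, and by \eqref{Fbound} the integral of $(\dot y,F)$ is $O(\eps\beta^2)=O(\eta^2)$. With $v=y-w$ we obtain
\begin{align}\label{balance}
E(0)-E(T)=-\int_0^Th\,(\es,\dot w)\dd t-\int_0^Th\,(\es,\dot v)\dd t+O(\eta^2).
\end{align}

In the second integral we integrate by parts. The boundary terms are negligible. By \eqref{hm}, \eqref{decomp} and \eqref{srcest}, what remains is bounded by
\[
C\eps^{1/2}\big(\|(\es,v^0)\|_{L^2}+\beta^2+\eps\beta\big).
\]
In general $\|(\es,v^0)\|_{L^2}\lesssim\beta$, and the bound is $O(\eta)$. If \eqref{localized} holds, we use \eqref{planch}, the form inequality $L_0\lesssim\jb x$, and the bound $(\eps\lambda)^{1/2}e^{-\eps\lambda}$ for the transform of $\es$. They give $\|(\es,v^0)\|_{L^2}\lesssim\eta\le\beta^2$. In both cases the second integral in \eqref{balance} is $O(\Delta)$.

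\medskip\noindent\underline{The radiated energy:}
The first term on the right of \eqref{balance} is the linear energy of $w$ at time $T$. By the spectral theorem it equals
\begin{align}\label{radiated}
\frac12\Big\|\int e^{-it\Omega}\es\,\sh(t)\dd t\Big\|^2=\frac1{2\eps}\int_\R|\hat\sh(\nu)|^2\Theta(\nu)\dd\nu=\frac\pi\eps\int\sh\,\Theta(-i\partial_t)\sh\dd t .
\end{align}
Up to a negligible error we may replace $\sh$ by $g+\bar g$, where $g=\mathbf 1_{[0,T]}h_k(\sE)e^{ik\varphi}$. Write $\omega(t)=\omega(\sE(t))$. Since $h_k$ and $\partial_\sE h_k$ are negligible and $\|m\|_{L^2}\le1$, there is a negligible $\delta$ such that
\[
\big\|g(t-\tau)-e^{-ik\omega(t)\tau}g(t)\big\|_{L^2_t(0,T)}\lesssim\min(1,\delta\jb\tau^2)\le\delta^{1/2}\jb\tau .
\]
The function $\Theta$ belongs to $H^2(\R)$, so its convolution kernel has a finite first absolute moment. Therefore $\Theta(-i\partial_t)g-\Theta(k\omega(t))g$ is negligible in $L^2(0,T)$. Up to a negligible error, \eqref{radiated} thus equals
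\[
\frac{2\pi}\eps\int_0^T\Theta(k\omega)h_k^2\,(1+\cos2k\varphi)\dd t .
\]
In the oscillating term we integrate by parts. This leaves negligible boundary terms and a negligible multiple of $\int|h_k||m|\dd t\lesssim1$. We conclude that
\begin{align}\label{law2}
E(T)=E(0)-\int_0^T\gamma(\sE(t))\dd t+O(\Delta).
\end{align}

\medskip\noindent\underline{Conclusion:}
The same argument applies to every shorter interval. Since $E\ge E_-$, formula \eqref{law2} improves the first bound in \eqref{boot}. It also keeps $\sE$ in the interior of $J'$. By continuity, \eqref{boot} holds and the solution exists for as long as $E\ge E_-$. As $\gamma$ is bounded below by a positive number for fixed $\eps$, the time $T_-$ is finite. Finally $|\partial_E\log\Gamma_\eps|\lesssim\eps^{-1}$ and $E=\sE+O(\eps^2)$, so $\gamma(\sE)=(1+O(\eps))\Gamma_\eps(E)$. This is \eqref{law}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
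Let $\mathcal E(t)=E(0)-\int_0^t\gamma(\sE(s))\dd s$. It is decreasing, and $\mathcal E=E+O(\Delta)$ by \eqref{law2}. Since $|\partial_E\log\Gamma_\eps|\lesssim\eps^{-1}$, we have $-\dot{\mathcal E}=e^{O(\Delta/\eps)}\Gamma_\eps(\mathcal E)$. Separating variables,
\[
T(E_1)=e^{O(\Delta/\eps)}\int_{E_1+O(\Delta)}^{E(0)}\frac{\mathrm dE}{\Gamma_\eps(E)} .
\]
The affine map from this interval of integration onto $[E_1,E(0)]$ moves points by $O(\Delta)$ and has slope $1+O(\Delta)$. It changes the integral by a factor $e^{O(\Delta/\eps)}$. The other assertions follow from $\Delta\le\eps^{1/2}$ and, in the localized case with $\eta=O(\eps)$, from $\Delta=O(\eps^{3/2})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Up to a shift in time the orbits are $U=1-\varsigma\,\mathrm{dn}(\varsigma t/2,\kappa)$, where $\varsigma^2=2/(2-\kappa^2)$ and $(8E)^{1/2}=\kappa^2/(2-\kappa^2)$. Let $\mathbf K,\mathbf K'$ be the complete elliptic integrals of modulus $\kappa$. The Fourier series of $\mathrm{dn}$ gives
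\[
\omega_0=\frac{\pi\varsigma}{2\mathbf K},\qquad U_0=1-\omega_0,\qquad|U_j|=\omega_0\operatorname{sech}(j\pi\mathbf K'/\mathbf K)\quad(j\ge1).
\]
By Landen's transformation $\mathbf K/\varsigma=(1+\kappa_1^2)^{1/2}\mathbf K(\kappa_1)$, where $\kappa^2=4\kappa_1/(1+\kappa_1)^2$. So $\omega_0'(E)<0$. Since $V'''(0)=-3$, conditions (A1)--(A3) hold with $k=2$ when $2/3<\omega_0<1$. Apply Theorem \ref{thm2} with $\eta=\eps$, and evaluate the integral by Laplace's method at the endpoint $E_1$.
\end{proof}

\appendix

\section{The Unstable Soliton}

We use periodic averaging in the manner of Neishtadt \cite{Ne} and Bambusi \cite{B96}. The unboundedness of $L_0$ does no harm, because $n$ steps of the procedure involve only the first $n$ sites.

\begin{proof}[Proof of Theorem \ref{thm3}]
The solution is global, because $V\ge0$ and the energy bounds $\|u\|_{\ell^\infty}$. Put $\kappa=\eps^a$. As long as $E\ge1/8-\kappa$, conservation of energy gives $\cH(u^\circ,\dot u^\circ)\le2\kappa$. Then no $u_x$ with $x\ge1$ can reach $1/2$, and so $\|u^\circ\|+\|\dot u^\circ\|\lesssim\kappa^{1/2}$.

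In either well of $V$, the orbit of energy $1/8-d$ has period $\sqrt2\log(1/d)+O(1)$. For $\kappa^2\le d\le\kappa/4$ the frequencies fill an interval of length at least $c/\log(1/\kappa)$. Choose a prime $n$ comparable to $\kappa^{-1/8}$ and an orbit in this range with frequency $\omega_*=p/n$, $0<p<n$. Let $(I,\varphi)$ be action-angle variables of the uncoupled oscillator, and let $I_*$ be the action of this orbit.

These variables extend holomorphically, with $(u_0,\dot u_0)$ bounded, to $|I-I_*|\le\kappa^{C}$ and $|\Im\varphi|\le3\sigma$, where $\sigma=c/\log(1/\kappa)$. Indeed the period is $O(\log(1/\kappa))$, so Gronwall's inequality loses only a power of $\kappa$ in a complex time strip of fixed width. The period is holomorphic by the implicit function theorem at the outer turning point, where $|V'|\gtrsim1$.

Keep the sites $x\le n+2$, and put $z_x=(u_x+i\dot u_x)/\sqrt2$ for $x\ge1$. Let $D_s$ be the complex domain
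\[
|I-I_*|<s\rho,\qquad|\Im\varphi|<s\sigma,\qquad\|z\|,\|\bar z\|<sR,
\]
where $R$ is a large multiple of $\kappa^{1/2}$ and $\rho$ is a large fixed power of $\kappa$. The Hamiltonian of these sites is $H_0+g+f_0$, up to a constant, with
\[
H_0=\omega_*I+\sum_xz_x\bar z_x,\qquad f_0=\tfrac\eps2u_0^2-\eps u_0u_1 .
\]
The function $g$ does not depend on $\varphi$. Measure $I,\varphi,z$ in the units $\rho,\sigma,R$. Then the vector field of $g$ is $O(\kappa^{1/2})$ on $D_2$, and $|f_0|\lesssim\eps$ there. The flow of $H_0$ has period $2\pi n$ and preserves each $D_s$.

Given $f_r$, let $\bar f_r$ be its average along this flow. Integration along the flow gives a function $S_r$ with $\{H_0,S_r\}=\bar f_r-f_r$ and $\sup|S_r|\lesssim n\sup|f_r|$. The time one map of $S_r$ transforms $H_0+g+\sum_{i<r}\bar f_i+f_r$ into the same expression with $r+1$ in place of $r$, where
\[
f_{r+1}=\int_0^1\Big\{g+\sum_{i<r}\bar f_i+(1-\tau)\bar f_r+\tau f_r,\ S_r\Big\}\circ\Phi_{S_r}^\tau\dd\tau .
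\]
Shrink the domain parameter by $1/n$ at each step. If $a$ is small, Cauchy's estimates give, inductively,
\[
\sup|f_{r+1}|\le Cn^2\big(\kappa^{1/2}+n\eps/(\rho\sigma)\big)\sup|f_r|\le\tfrac12\sup|f_r| .
\]
After $n$ steps $|f_n|\le2^{-n}$ on $D_1$, and the new action $\tilde I$ satisfies $|\tilde I-I|\lesssim n^2\eps/\sigma\le\rho/100$.

Each $\bar f_r$ is invariant under the time $2\pi$ flow of $H_0$, so it has period $2\pi/n$ in $\varphi$. Thus $\partial_\varphi\sum_r\bar f_r=O(e^{-n\sigma/2})$ at real points. By induction $f_r$ and $S_r$ depend only on the sites $x\le r+1$. So $\tilde I$ commutes with the terms of $\cH$ which were discarded. Along the true solution we therefore have $|\mathrm d\tilde I/\mathrm dt|\le e^{-n\sigma/4}$ whenever $|I-I_*|\le\rho/4$ and $E\ge1/8-\kappa$.

The energy of the uncoupled oscillator is $E+O(\eps)$, and initially it exceeds $1/8-\kappa^2/2$. Before $E$ reaches $1/8-\kappa$, the action must cross the interval $|I-I_*|\le\rho/4$ in one of the wells. This takes time at least $\rho e^{n\sigma/4}/4\ge\exp(\kappa^{-1/9})$.
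\end{proof}

\end{document}
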